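\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bfpi}{\bm{\pi}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Impartial Rank Aggregation by Unanimous Swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mechanism by which $n$ agents rank themselves is impartial if no agent can affect its own position. Cembrano, Fischer, and Klimm proved that for every $n\geq 4$ some impartial mechanism is monotone and lets every agent reach every position. Their proof uses the Lov\'asz local lemma for $n\geq 11$ and a separate construction for each of the seven smaller values of~$n$. We give a half-page proof, with one explicit mechanism for all $n\geq 4$: start from a fixed ranking, and swap two agents if everyone else ranks the lower one first and the higher one last. We also shorten the proofs of two companion results, that impartiality and weak unanimity are compatible for $n\geq 5$, and that the first theorem fails for two or three agents.
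\end{abstract}

\section{Introduction}

Committees, juries, and electorates all face the task of turning many opinions into one. When the opinions are rankings, it has been customary since \citet{arrow} to write down axioms that the collective ranking should obey and to ask whether any rule obeys them all. A further axiom is called for when the people who vote are also the ones being ranked. \emph{Impartiality} removes their conflict of interest, by making the position of each person a function of the other people's ballots alone.

A rule that ignores the ballots is impartial, so the question is how responsive an impartial rule can be. \citet{cfk} gave two answers. The first and main one is that for $n\geq 4$ agents an impartial rule can satisfy \emph{monotonicity}, meaning that a better place on a ballot never hurts, together with \emph{individual full rank}, meaning that no position is out of reach for any agent. The second is that for $n\geq 5$ an impartial rule can satisfy \emph{weak unanimity}, meaning that it returns the common ballot when all ballots are equal.

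The proof of the first result is long. It compresses each ballot to one bit, lets the bits block positions, and describes the blocked positions by an edge-colored multigraph. The Lov\'asz local lemma supplies a suitable multigraph for $n\geq 11$, and a derandomization theorem is invoked to find it efficiently. Six explicit multigraphs cover $5\leq n\leq 10$, and a table of sixteen rankings covers $n=4$. We are not aware of any other proof.

\paragraph{Our Contribution}
We prove the first result, stated below as Theorem~\ref{thm:mon}, by checking the axioms directly for a mechanism that can be defined in one sentence. The argument is the same for every $n\geq 4$. It uses no probability, no tables, and no outside results, and the mechanism evidently runs in polynomial time.

We then give short proofs of the second result (Theorem~\ref{thm:wu}) and of the tightness of the bound $n\geq 4$ (Theorem~\ref{thm:imp}). All three statements are due to \citet{cfk}, and we keep their numbering. The three proofs are independent of one another.

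\paragraph{Our Techniques}
In the mechanisms that \citeauthor{cfk} use for Theorem~\ref{thm:mon} when $n\geq 5$, every agent has a default position, and two agents trade positions unless a third one blocks the trade. We borrow this scheme and change the messages. A single bit has to consent to many trades at once, and the work lies in ensuring that overlapping trades never go through together. We let a ballot consent to at most one trade, which it names by its first and last entries. Overlapping trades are then ruled out by the presence of a fourth agent. Monotonicity follows from the same choice, since a ballot helps only the agent at its top and harms only the agent at its bottom. Our mechanism thus reads two entries of each ballot instead of one bit, which the theorem permits.

For Theorem~\ref{thm:wu} we stay closer to the original proof, from which we take the use of three decisive agents and three separating set families. Our observation is that the families listed there for $n=5$ come from the perfect matchings of~$K_4$, and that in this form they extend to all $n\geq 5$. This removes the second construction for $n\geq 6$ and its case analysis. We also dispense with the intermediate matrix coloring problem.

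\paragraph{Related Work}
Impartial mechanisms have been studied for dividing a resource \citep{dmt} and for selecting winners \citep{afpt,hm13}. \citet{kahng} design randomized impartial rules that approximate a given rank aggregation rule. Impartial ranking also appears in talks by \citet{moulin} and \citet{hm11}. As we recall them, these talks allow abstract messages, and already feature an impossibility for three agents as well as a construction from three leaders and separating families. We claim neither idea as ours.

\section{Preliminaries}
\label{sec:prelim}

We work in the model of \citet{cfk}. Both agents and positions are numbered by $[n]=\{0,\dots,n-1\}$. A \emph{ranking} is a permutation $\pi$ of $[n]$, where $\pi(k)$ is the agent in position~$k$. Agent $\pi(0)$ is \emph{first}, agent $\pi(n-1)$ is \emph{last}, and $a$ is \emph{above} $b$ if $\pi^{-1}(a)<\pi^{-1}(b)$. With $\calP_n$ denoting the set of rankings, an \emph{$n$-ranking mechanism} is a map $f\colon\calP_n^n\to\calP_n$. For a \emph{profile} $\bfpi=(\pi_0,\dots,\pi_{n-1})$, let $f_j(\bfpi)=(f(\bfpi))^{-1}(j)$ be the position given to agent~$j$, and let $(\pi',\bfpi_{-i})$ be the profile in which $\pi'$ replaces~$\pi_i$.

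We say that $\pi'$ arises from $\pi$ by \emph{raising}~$j$ if, for all $a\in[n]$ and $b\in[n]\setminus\{j\}$, agent $a$ is above $b$ in $\pi'$ whenever it is above $b$ in~$\pi$. The axioms for a mechanism $f$ are the following.
\begin{itemize}
\item \emph{Impartiality:} $f_i(\pi',\bfpi_{-i})=f_i(\bfpi)$ for all $i$, $\bfpi$, and $\pi'$.
\item \emph{Individual full rank:} for all $j,k\in[n]$, some profile $\bfpi$ has $f_j(\bfpi)=k$.
\item \emph{Weak unanimity:} $f(\pi,\dots,\pi)=\pi$ for all $\pi\in\calP_n$.
\item \emph{Monotonicity:} $f_j(\pi',\bfpi_{-i})\leq f_j(\bfpi)$ for all $i$, $j$, and $\bfpi$, and all $\pi'$ that arise from $\pi_i$ by raising~$j$.
\end{itemize}

\section{Monotonicity and Individual Full Rank}
\label{sec:mon}

Our main goal is a simple proof of the following theorem.

\begin{theorem}
\label{thm:mon}
For every $n\geq 4$, some $n$-ranking mechanism is impartial, is monotone, and has individual full rank.
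\end{theorem}

Call a pair of agents $\{j,k\}$ with $j<k$ \emph{approved} at a profile $\bfpi$ if all agents outside the pair rank $k$ first and $j$ last, that is, if
\[
  \pi_i(0)=k \quad\text{and}\quad \pi_i(n-1)=j \qquad\text{for all } i\in[n]\setminus\{j,k\}.
\]
The \emph{swap mechanism} starts from the ranking $(0\ \ 1\ \cdots\ n-1)$ and exchanges the members of each approved pair. In other words, for every agent~$j$,
\begin{equation}
\label{eq:swap}
  f_j(\bfpi)=
  \begin{cases}
    k & \text{if $j$ forms an approved pair with $k$,}\\
    j & \text{if $j$ belongs to no approved pair.}
  \end{cases}
\end{equation}
Testing all pairs takes $O(n^3)$ steps. As an example, let $n=5$ and suppose that agents $0$, $2$, and $4$ rank agent~$3$ first and agent~$1$ last. The output is then $(0\ \ 3\ \ 2\ \ 1\ \ 4)$, whatever agents $1$ and $3$ submit.

Appendix~\ref{app:mon} proves Theorem~\ref{thm:mon} by verifying that \eqref{eq:swap} defines a ranking and satisfies the three axioms.

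\section{Weak Unanimity}
\label{sec:wu}

The swap mechanism never strays far from its starting point. With five or more agents, and without monotonicity, an impartial mechanism can return any ranking that the agents agree on.

\begin{theorem}
\label{thm:wu}
For every $n\geq 5$, some $n$-ranking mechanism is impartial and weakly unanimous.
\end{theorem}

Only the \emph{decisive} agents $0$, $1$, and $2$ will be consulted. In this section and in Appendix~\ref{app:wu-all}, the index $i$ ranges over $\{0,1,2\}$ and is read modulo~$3$. Each decisive agent keeps the other two apart by naming a set of positions, within which one of them must be placed and outside which the other must be placed. These sets are built from the three perfect matchings on the positions in $[4]$,
\[
  M_0=\{\{0,1\},\{2,3\}\},\qquad M_1=\{\{0,2\},\{1,3\}\},\qquad M_2=\{\{0,3\},\{1,2\}\}.
\]
Define
\[
  \calF_i=M_{i+1}\cup\bigl\{e\cup\{z\}\colon e\in M_i,\ z\in[n]\setminus[4]\bigr\}.
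\]
For $n=5$ these are the families of \citet{cfk}, up to a relabeling of positions. We need two properties of them, which are checked in Appendix~\ref{app:fam}.

\begin{lemma}
\label{lem:fam}
Let $n\geq 5$ and $i\in\{0,1,2\}$. Then
\begin{enumerate}[label=(\roman*)]
\item for all distinct $u,v\in[n]$, some member of $\calF_i$ contains $u$ but not $v$; and \label{it:sep}
\item no member of $\calF_i$ is a subset of a member of $\calF_{i-1}$. \label{it:sub}
\end{enumerate}
\end{lemma}

Given a profile, let $u_i$ and $v_i$ be the positions of agents $i$ and $i+1$, respectively, in $\pi_{i-1}$. Let $S_i$ be the lexicographically first member of $\calF_i$ that contains $u_i$ but not~$v_i$. The mechanism places decisive agent $i$ in a position from
\[
  A_i=S_i\setminus S_{i-1},
\]
namely $u_i$ if $u_i\in A_i$, and $\min A_i$ otherwise. Agents $3,\dots,n-1$ fill the remaining positions in the order in which they appear in~$\pi_0$. As $|\calF_i|=2n-6$, this takes polynomial time. Appendix~\ref{app:wu} shows that the mechanism has the properties claimed in Theorem~\ref{thm:wu}.

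\section{An Impossibility Result}
\label{sec:imp}

The swap mechanism relies on a fourth agent to decide between two overlapping pairs. No other mechanism can do without that agent.

\begin{theorem}
\label{thm:imp}
If $n\in\{2,3\}$, then no impartial $n$-ranking mechanism has individual full rank.
\end{theorem}

The original proof for $n=3$ shows that no two outputs are cyclic shifts of each other. The proof in Appendix~\ref{app:imp} looks only at the first position: if every agent could reach it, then two agents would hold it at the same profile.

\appendix

\section{Deferred Proofs from Section~\ref{sec:mon}}

\subsection{Proof of Theorem~\ref{thm:mon}}
\label{app:mon}

Let $n\geq 4$ and let $f$ be given by~\eqref{eq:swap}.

\emph{The output is a ranking.} Suppose that two distinct approved pairs intersect. Together they contain three agents, so some agent $i$ lies outside both. Then both pairs equal $\{\pi_i(0),\pi_i(n-1)\}$, a contradiction. Approved pairs are therefore disjoint, and \eqref{eq:swap} defines a permutation.

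\emph{Impartiality.} The position of $j$ is determined by which pairs containing $j$ are approved, and the approval of such a pair does not involve~$\pi_j$.

\emph{Individual full rank.} Let $j\neq k$. If everyone ranks $\max\{j,k\}$ first and $\min\{j,k\}$ last, then $\{j,k\}$ is approved and $j$ receives position~$k$. If everyone ranks agent $0$ first, then no pair is approved and $j$ receives position~$j$.

\emph{Monotonicity.} Let $\pi'$ arise from $\pi_i$ by raising $j$, and let $\bfpi'=(\pi',\bfpi_{-i})$. We may assume that $\pi'\neq\pi_i$ and, by impartiality, that $i\neq j$. Raising $j$ preserves all comparisons except those in which another agent is above~$j$, so $j$ has overtaken some agent. Thus $j$ is not first in $\pi_i$ and not last in~$\pi'$.

If $\{i,j\}$ is approved at one of the two profiles, then it is approved at both, and $j$ has position $i$ at both. Otherwise, at either profile, $i$ lies outside any approved pair that contains~$j$. Then $f_j(\bfpi)<j$ would require $j$ to be first in~$\pi_i$, and $f_j(\bfpi')>j$ would require $j$ to be last in~$\pi'$. Hence $f_j(\bfpi')\leq j\leq f_j(\bfpi)$. \qed

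\section{Deferred Proofs from Section~\ref{sec:wu}}
\label{app:wu-all}

\subsection{Proof of Lemma~\ref{lem:fam}}
\label{app:fam}

For~\ref{it:sep} it suffices to find two members of $\calF_i$ with intersection $\{u\}$, as one of them then avoids~$v$. If $u\geq 4$, take the two sets $e\cup\{u\}$ with $e\in M_i$. If $u<4$, take $e\cup\{4\}$ and $e'$, where $e\in M_i$ and $e'\in M_{i+1}$ are the edges containing~$u$.

For~\ref{it:sub}, suppose that $S\subseteq T$ with $S\in\calF_i$ and $T\in\calF_{i-1}$. Each of the two sets meets $[4]$ in exactly two elements, so they meet it in the same edge. This edge lies in $M_i\cup M_{i+1}$ and in $M_{i-1}\cup M_i$, and hence in~$M_i$. But then $|S|=3$ and $|T|=2$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:wu}}
\label{app:wu}

Let $n\geq 5$ and consider the mechanism of Section~\ref{sec:wu}.

\emph{The output is a ranking.} The sets $S_i$ exist by Lemma~\ref{lem:fam}\ref{it:sep}, and the sets $A_i$ are nonempty by Lemma~\ref{lem:fam}\ref{it:sub}. Since $A_i$ lies inside $S_i$ and $A_{i+1}$ lies outside it, $A_0$, $A_1$, and $A_2$ are pairwise disjoint. The decisive agents thus receive three distinct positions, and the other agents fill the rest.

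\emph{Impartiality.} The position of decisive agent $i$ is determined by $u_i$ and $S_i$, which depend only on $\pi_{i-1}$, and by $S_{i-1}$, which depends only on $\pi_{i-2}=\pi_{i+1}$. The rankings submitted by non-decisive agents are never read.

\emph{Weak unanimity.} If all agents submit $\pi$, then $u_i=\pi^{-1}(i)=v_{i-1}$. This position lies in $S_i$ and not in $S_{i-1}$, so decisive agent $i$ receives it. The other agents fill the remaining positions in the order given by~$\pi$, and the output is~$\pi$. \qed

\section{Deferred Proofs from Section~\ref{sec:imp}}

\subsection{Proof of Theorem~\ref{thm:imp}}
\label{app:imp}

Let $n\in\{2,3\}$ and read indices modulo~$n$. Suppose that $f$ is impartial and that each agent $j$ is first in $f(\bfpi^j)$ for some profile~$\bfpi^j$. Define $\bfpi$ by $\pi_j=\pi^{j+1}_j$ for all~$j$, let $i$ be the first agent in $f(\bfpi)$, and let $\bfpi'=(\pi^{i-1}_i,\bfpi_{-i})$. By impartiality, $i$ is first in $f(\bfpi')$.

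The profiles $\bfpi'$ and $\bfpi^{i-1}$ agree in coordinate~$i$. If $n=3$ they also agree in coordinate $i+1$, because $i+2=i-1$ modulo~$3$. So they differ at most in coordinate $i-1$, and by impartiality agent $i-1$ is first in $f(\bfpi')$ as well, a contradiction. \qed

\end{document}
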